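\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\patt{\tilde{\partial}}
\def\Crit{\mathrm{Crit}}
\def\dvol{\mathrm{dvol}}

\begin{document}

\title{Witten deformation for noncompact manifolds via the gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Yan proved that, for a well tame Morse function $f$ on a noncompact manifold and for large $T$, the $L^2$ cohomology of the Witten differential $d_{Tf}$ agrees with the Thom-Smale cohomology of $f$ and with the cohomology of the pair $(M,\{f<-c\})$. We give a short proof, based on the exponential decay of arbitrary weighted $L^2$ forms under a rescaled gradient flow. It uses no spectral theory and no Agmon estimate. It also removes the assumption of bounded geometry and gives an explicit threshold for $T$, which is zero in the strongly tame case.
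\end{abstract}

\section{Introduction}

\subsection{Overview}

Witten \cite{W} related Morse theory to Hodge theory by means of the differential
\[d_{Tf}=d+T\,df\wedge{}=e^{-Tf}\,d\,e^{Tf}.\]
On a closed manifold its cohomology is the de Rham cohomology. On a noncompact manifold, multiplication by $e^{Tf}$ need not preserve $L^2$, and the $L^2$ cohomology of $d_{Tf}$ depends on the behavior of $f$ at infinity.

Weighted $L^2$ cohomology for exhaustion functions was computed by Ahmed and Stroock \cite{AS} and by Yeganefar \cite[Th\'eor\`eme 3.1]{Y}; see He \cite{He} for recent work. Yeganefar's hypotheses are inequalities of the kind used below, and they do not involve curvature. The functions arising in Landau-Ginzburg models, however, are real parts of holomorphic functions, and their level sets are noncompact. Dai and Yan \cite{DY} treated this general situation. They establish a Hodge theorem, prove a pointwise Agmon estimate by Moser iteration, integrate eigenforms over unstable manifolds, and analyze the resulting map as $T\to\infty$. A further argument compares different values of $T$.

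In this paper we prove their theorem without the Witten Laplacian. Tameness makes a suitable multiple of $-\nabla f$ a Lipschitz vector field. Pulling back by its flow for time $t$ therefore enlarges $L^2$ norms by at most a fixed exponential, while the weight gains a factor $e^{-Tt}$ wherever $f$ has dropped by about $t$. Two applications of Cartan's formula then identify the $L^2$ cohomology with the relative cohomology. The Thom-Smale complex is read off from the filtration of $M$ by stable manifolds, with no gluing or compactification of spaces of flow lines.

Several of the ingredients are borrowed. Integration along rays is a classical tool in $L^2$ cohomology \cite{C}. Farber and Shustin \cite{FS} used a flow to compute the Witten cohomology of polynomially growing forms. Following them, \cite[Section 5]{DY} gives a second argument for proper $f$, which is the closest to ours. It integrates eigenforms along the rescaled gradient flow, and obtains convergence from the Agmon estimate and a Gronwall bound. Our auxiliary complex $R^*$ is akin to the forward supports of Harvey and Minervini \cite{HM}. As far as we know, the new points are the slowing of the flow on a compact set (Lemma \ref{field}) and the homotopy with a moving cutoff (Proposition \ref{upper}), which deals with noncompact level sets.

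We claim no novelty for the Morse theoretic half, Theorem \ref{B}. It belongs to the theory of the Morse complex under the Palais-Smale condition, developed by Abbondandolo and Majer \cite{AM}. We prove it directly, combining Smale's closure relation \cite{S}, the Thom isomorphism for a Morse stratification as in \cite{AB}, and the intersection numbers of \cite[\S7]{M}.

\subsection{Notations and basic setup}\label{setup}

Throughout, $(M,g)$ is a complete, connected, noncompact Riemannian manifold of dimension $n$, and $f:M\to\R$ is smooth. Our standing assumption is
\begin{equation}\label{tame}
c_f:=\limsup_{p\to\infty}\frac{|\nabla^2f|(p)}{|\nabla f|^2(p)}<\infty,
\qquad
\epsilon_f:=\liminf_{p\to\infty}|\nabla f|(p)>0,
\end{equation}
where $|\nabla^2f|$ is the operator norm of the Hessian.

\begin{defn}[see \cite{DY}]
The triple $(M,g,f)$ is \emph{well tame} if \eqref{tame} holds and $g$ has bounded geometry. It is \emph{strongly tame} if in addition $c_f=0$ and $\epsilon_f=\infty$.
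\end{defn}

We write $H^*_{(2)}(M,d_{Tf})$ for the cohomology of the complex of smooth forms $\omega$ with $\omega\in L^2$ and $d_{Tf}\omega\in L^2$.

Put $U_c=\{f<-c\}$, and call $c$ \emph{admissible} if $\{f\le-c\}$ contains no critical point. By \eqref{tame} the critical set $\Crit(f)$ is compact, so every large $c$ is admissible. Let $\Omega^*(M,U_c)$ be the complex of smooth forms vanishing on $U_c$, and let $H^*_{dR}(M,U_c)$ be its cohomology. For admissible $c$, this complex is the kernel of the surjective restriction map to the manifold with boundary $\{f\le -c\}$. De Rham's theorem thus identifies $H^*_{dR}(M,U_c)$ naturally with the singular cohomology $H^*(M,U_c)$.

Suppose that $f$ is Morse, so that $\Crit(f)$ is finite. Let $n_f(x)$ be the index of a critical point $x$. Let $W^u(x)$ and $W^s(x)$ be its unstable and stable manifolds for a complete vector field $-F\nabla f$ with $F>0$; they do not depend on $F$. The Smale condition says that $W^u(x)$ is transverse to $W^s(y)$ for all $x,y$. Orient each $W^u(x)$, which coorients $W^s(x)$. The space $C_k(W^u)$ has as a basis the $W^u(x)$ with $n_f(x)=k$, and
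\[\patt W^u(x)=\sum_{n_f(y)=n_f(x)-1}m(x,y)\,W^u(y),\]
where $m(x,y)$ counts the flow lines from $x$ to $y$ with signs. The dual is denoted by $(C^\bullet(W^u),\patt')$.

\subsection{Main results}

The first result needs no Morse condition.

\begin{thm}\label{A}
Assume \eqref{tame}. For every $T>nc_f/2$ and every admissible $c$,
\[H^*_{(2)}(M,d_{Tf})\cong H^*_{dR}(M,U_c).\]
\end{thm}

The second does not involve $T$.

\begin{thm}\label{B}
Assume \eqref{tame}, and let $f$ be a Morse function satisfying the Smale condition. Then each $m(x,y)$ is a finite count, $(\patt')^2=0$, and for every admissible $c$,
\[H^*(C^\bullet(W^u),\patt')\cong H^*_{dR}(M,U_c).\]
\end{thm}

Together they give the main theorem of Dai and Yan \cite[Theorem 1.3]{DY}, with an explicit $T_0$.

\begin{cor}\label{main}
Let $(M,g,f)$ be well tame, with $f$ a Morse function satisfying the Smale condition. Put $T_0=nc_f/2$, so that $T_0=0$ in the strongly tame case. Then $(\patt')^2=0$, and for all $T>T_0$ and all large $c$,
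\[H^*_{(2)}(M,d_{Tf})\cong H^*(C^\bullet(W^u),\patt')\cong H^*_{dR}(M,U_c).\]
\end{cor}

In this setting the strong Morse inequalities follow for all $T>T_0$. Indeed, if $m_i$ is the number of critical points of index $i$ and $b_i=\dim H^i_{(2)}(M,d_{Tf})$, then $\sum_{i\le k}(-1)^{k-i}(m_i-b_i)$ is the rank of $\patt'$ on $C^k(W^u)$. The estimates for eigenforms in \cite{DY}, which have their own interest, are neither used nor reproved here.

\subsection{Notations and Organization}

The letters $\alpha,\beta,\gamma$ stand for forms, $x,y,z$ for critical points, and $p,q$ for arbitrary points. Homology and cohomology have real coefficients.

Section \ref{flow} introduces the flow and proves the decay estimate. Theorem \ref{A} is proved in Section \ref{ltwo} and Theorem \ref{B} in Section \ref{ts}. The construction of the vector field is postponed to Section \ref{lip}, which ends with an example showing that $T_0$ is nearly optimal. Beyond basic differential geometry and topology, we use only interior elliptic regularity and three textbook facts stated in Section \ref{ts}.

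\section{Exponential decay along the flow}\label{flow}

The following elementary lemma is proved in Section \ref{lip}.

\begin{lem}\label{field}
For every $L>c_f$ there is a smooth positive function $h\ge|\nabla f|^2$, equal to $|\nabla f|^2$ outside a nonempty compact set $K$, such that the vector field $X=-\nabla f/h$ is bounded and satisfies $|\nabla_vX|\le L|v|$ for all $v\in TM$.
\end{lem}

Fix $T>nc_f/2$, and choose $L>c_f$ so that
\[\mu:=T-nL/2>0.\]
Take $X$ and $K$ from the lemma, and put $c_0=\max_K|f|$. Since $X$ is bounded and $g$ is complete, the flow $\Phi^t$ of $X$ exists for all time. The function $f$ decreases strictly along nonconstant orbits, so every $U_c$ is forward invariant. Moreover,
\begin{equation}\label{X}
|X|\,|\nabla f|\le1\ \text{ on }M,\qquad Xf=-1\ \text{ on }M-K,
\end{equation}
and $|\nabla f|=1/|X|$ is bounded away from zero on $M-K$.

The next observation replaces properness of $f$.

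\begin{lem}\label{alt}
For $c>c_0$, the set $K_c=\bigcup_{0\le s\le2c}\Phi^s(K)$ is compact, and $f\le c$ on $K_c\cup U_c$. For all $p\in M$ and $t\ge0$,
\[f(\Phi^tp)=f(p)-t\qquad\text{or}\qquad\Phi^tp\in K_c\cup U_c.\]
\end{lem}

\begin{proof}
The first sentence is clear. If the orbit segment from $p$ to $\Phi^tp$ misses $K$, then $f(\Phi^tp)=f(p)-t$ by \eqref{X}. Otherwise write $\Phi^tp=\Phi^sq$, where $q$ is the last point of the segment in $K$. Then $f(\Phi^sq)=f(q)-s<c-s$. So $\Phi^sq$ lies in $K_c$ if $s\le 2c$, and in $U_c$ if $s>2c$.
\end{proof}

Let $V$ be the set of points $p$ with $f(\Phi^tp)\to-\infty$ as $t\to\infty$.

\begin{lem}\label{V}
If $p\notin V$, the forward orbit of $p$ is relatively compact and its limit points are critical. The set $V$ is open. For admissible $c$ we have $U_c\subset V$, and this inclusion induces an isomorphism in homology.
\end{lem}

\begin{proof}
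If $p\notin V$, choose $c>c_0$ with $f\ge-c$ on its forward orbit. Lemma \ref{alt} gives $\Phi^tp\in K_c$ for $t>f(p)+c$. The set of limit points is invariant and $f$ is constant on it, so it consists of critical points.

For admissible $c$ it follows that $U_c\subset V$. Hence $V$ is the increasing union of the open sets $\Phi^{-t}(U_c)$, $t\ge0$. The inclusion $U_c\to\Phi^{-t}(U_c)$ is homotopic to a diffeomorphism through the maps $\Phi^{-s}$, $0\le s\le t$. Since homology commutes with increasing open unions, the last assertion follows.
\end{proof}

For a form $\alpha$ and a measurable set $E\subset M$, write
\[\alpha_t=(\Phi^t)^*\alpha,\qquad\|\alpha\|_E^2=\int_E|\alpha|^2e^{-2Tf}\,\dvol,\qquad\|\alpha\|=\|\alpha\|_M.\]
Here is the estimate on which Theorem \ref{A} rests.

\begin{lem}\label{decay}
Let $t\ge0$ and $a\in\R$. If $f\circ\Phi^t\le f-t+a$ on $E$, then every $k$-form $\alpha$ satisfies
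\[\|\alpha_t\|_E\le e^{Ta}e^{-\mu t}\,\|\alpha\|_{\Phi^t(E)}.\]
\end{lem}

\begin{proof}
The vector $v(t)=d\Phi^t(v)$ has covariant derivative $\nabla_{v(t)}X$. By Gronwall's inequality, the singular values $s_1\ge\dots\ge s_n$ of $d\Phi^t$ lie in $[e^{-Lt},e^{Lt}]$. In terms of the Jacobian $J=s_1\cdots s_n$,
\[|\alpha_t|^2\le(s_1\cdots s_k)^2\,|\alpha|^2\circ\Phi^t
=\frac{s_1\cdots s_k}{s_{k+1}\cdots s_n}\,J\,|\alpha|^2\circ\Phi^t
\le e^{nLt}J\,|\alpha|^2\circ\Phi^t.\]
On $E$ we also have $e^{-2Tf}\le e^{2T(a-t)}\,e^{-2Tf\circ\Phi^t}$. Multiply these inequalities, integrate over $E$, and change variables.
\end{proof}

\section{Isomorphism of $H^*_{(2)}(M,d_{Tf})$ and $H^*_{dR}(M,U_c)$}\label{ltwo}

Consider three subcomplexes of the smooth de Rham complex $(\Omega^*(M),d)$:
\[A^*=\{\alpha:\|\alpha\|+\|d\alpha\|<\infty\},\qquad R^*=\bigcup_c\Omega^*(M,U_c),\qquad B^*=A^*\cap R^*.\]
Multiplication by $e^{Tf}$ identifies $H^*_{(2)}(M,d_{Tf})$ with $H^*(A)$. The forms in $R^*$ obey no growth condition. We show that $A^*/B^*$ and $R^*/B^*$ are both acyclic, using Cartan's formula
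\begin{equation}\label{cartan}
\partial_t\alpha_t=d\,\iota_X\alpha_t+\iota_X(d\alpha)_t.
\end{equation}
In each proof, once $c$ has been chosen, $\chi:\R\to[0,1]$ denotes a smooth function equal to $0$ on $(-\infty,-c-2]$ and to $1$ on $[-c-1,\infty)$.

\begin{prop}\label{lower}
If $\alpha\in A^k$ and $d\alpha\in B^{k+1}$, then $\alpha-d\gamma\in B^k$ for some $\gamma\in A^{k-1}$.
\end{prop}

\begin{proof}
Choose $c>c_0$ with $d\alpha=0$ on $U=U_c$. The set $U$ is forward invariant and misses $K$, so $f\circ\Phi^t=f-t$ on $U$ for $t\ge0$. Lemma \ref{decay} and \eqref{cartan} give
\[\|\alpha_t\|_U\le e^{-\mu t}\|\alpha\|,\qquad
\alpha-\alpha_s=d\Big(-\int_0^s\iota_X\alpha_t\,dt\Big)\ \text{ on }U.\]
Let $\mathcal H$ be the Hilbert space of $(k-1)$-forms on $U$ that are square integrable for the smooth positive weight $w=|\nabla f|^2e^{-2Tf}$. By \eqref{X}, $\|\iota_X\alpha_t\|_{\mathcal H}\le\|\alpha_t\|_U$. So the integral converges in $\mathcal H$ as $s\to\infty$, and the equation $d\beta=\alpha$ has a distributional solution $\beta\in\mathcal H$.

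These solutions form a closed affine subspace. Take $\beta$ to be the one of least norm. It is orthogonal to $d\Omega_c^{k-2}(U)$, so $d^*(w\beta)=0$. Thus $(d+w^{-1}d^*w)\beta=\alpha$. This operator has the same symbol as $d+d^*$, so $\beta$ is smooth by elliptic regularity.

Put $\gamma=(1-\chi(f))\beta$, extended by zero to $M$. Then $\|\gamma\|<\infty$, since $|\nabla f|$ is bounded away from zero on $U$. The form
\[\alpha-d\gamma=\chi(f)\alpha+\chi'(f)\,df\wedge\beta\]
vanishes on $U_{c+2}$, and it has finite norm because $\|df\wedge\beta\|_U\le\|\beta\|_{\mathcal H}$. Hence $\gamma\in A^{k-1}$ and $\alpha-d\gamma\in B^k$.
\end{proof}

\begin{prop}\label{upper}
If $\alpha\in R^k$ and $d\alpha\in B^{k+1}$, then $\alpha-d\gamma\in B^k$ for some $\gamma\in R^{k-1}$.
\end{prop}

\begin{proof}
Choose $c>c_0$ with $\alpha=0$ on $U_c$. For any smooth form $\beta$ define
\[Q\beta=\int_0^\infty\chi(f-t)\,\iota_X\beta_t\,dt.\]
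The integrand is supported in $E_t=\{f\ge t-c-2\}$. So locally on $M$ the range of integration is bounded, and $Q\beta$ is smooth. Since $U_c$ is forward invariant, $\gamma:=-Q\alpha$ vanishes on $U_c$, and so $\gamma\in R^{k-1}$.

By \eqref{cartan},
\[dQ\alpha+Qd\alpha=\int_0^\infty\Big(\chi(f-t)\,\partial_t\alpha_t+\chi'(f-t)\,df\wedge\iota_X\alpha_t\Big)dt.\]
Integrating the first term by parts and using $\chi(f)\alpha=\alpha$, we obtain
\begin{equation}\label{homotopy}
\alpha-d\gamma=-Qd\alpha+\int_0^\infty\chi'(f-t)\big(\alpha_t+df\wedge\iota_X\alpha_t\big)\,dt.
\end{equation}

We bound the two terms on the right. On $E_t$ we have
\[f\circ\Phi^t\le f-t+2c+2.\]
This is clear in the first alternative of Lemma \ref{alt}. In the second, the left side is at most $c$, while the right side is at least $c$. So Lemma \ref{decay} applies to every measurable subset of $E_t$, with $a=2c+2$. As $X$ is bounded, Minkowski's inequality gives
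\[\|Qd\alpha\|\le C\int_0^\infty e^{-\mu t}\,\|d\alpha\|\,dt<\infty.\]

The function $\chi'(f-t)$ is supported in $E'_t=E_t\cap\{f-t<-c\}$, and both alternatives of Lemma \ref{alt} give $\Phi^t(E'_t)\subset K_c\cup U_c$. Now $\alpha$ vanishes on $U_c$, and $|df\wedge\iota_X\alpha_t|\le|\alpha_t|$ by \eqref{X}. So the integral in \eqref{homotopy} has norm at most
\[2\max|\chi'|\int_0^\infty\|\alpha_t\|_{E'_t}\,dt\le C\int_0^\infty e^{-\mu t}\,\|\alpha\|_{K_c}\,dt.\]
This is finite, however fast $\alpha$ grows, because $K_c$ is compact.

Thus $\alpha-d\gamma\in R^k$ has finite norm, and so does its differential $d\alpha$. It therefore lies in $B^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The two propositions say that $A^*/B^*$ and $R^*/B^*$ are acyclic. (They include $k=0$, where $\gamma=0$.) The long exact sequences give
\[H^*_{(2)}(M,d_{Tf})\cong H^*(A)\cong H^*(B)\cong H^*(R)=\varinjlim_{c\to\infty}H^*_{dR}(M,U_c).\]
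By Lemma \ref{V}, the restriction $H^*(M,V)\to H^*(M,U_c)$ is an isomorphism for every admissible $c$. Hence the maps of the direct system between admissible values of $c$ are all isomorphisms.
\end{proof}

\section{Thom-Smale theory}\label{ts}

In this section $f$ is a Morse function satisfying the Smale condition. We use three standard facts, none of which requires compactness.

\begin{enumerate}
\item[(F1)] \emph{Stable manifolds} \cite[Chapter 2]{PM}. If $n_f(x)=k$, then $W^u(x)$ and $W^s(x)$ are injectively immersed copies of $\R^k$ and $\R^{n-k}$. They are tangent at $x$ to the negative and positive subspaces of the Hessian.

\item[(F2)] \emph{Thom isomorphism} \cite[VI.11]{B}. Let $S$ be a cooriented submanifold of codimension $k$ in a manifold $Y$, closed as a subset. Then $H_j(Y,Y-S)\cong H_{j-k}(S)$. A compact oriented $k$-dimensional submanifold, transverse to $S$ and with boundary in $Y-S$, corresponds to the signed sum of its intersection points with $S$.

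\item[(F3)] \emph{Cellular filtrations} \cite[V.1]{D}. Let $V_{-1}\subset V_0\subset\dots\subset V_n$ be spaces with $H_j(V_k,V_{k-1})=0$ for $j\ne k$. Then the groups $H_k(V_k,V_{k-1})$, with the connecting maps of the triples, form a complex whose homology is $H_*(V_n,V_{-1})$.
\end{enumerate}

Apply the Morse lemma to $f|_{W^u(x)}$ at its maximum $x$. Since $f$ decreases along orbits, for small $\delta>0$ the set
\[D_x=W^u(x)\cap\{f\ge f(x)-\delta\}\]
is a compact disc, and each nonconstant orbit in $W^u(x)$ crosses $\partial D_x$ once, transversally. When $n_f(y)=n_f(x)-1$, the flow lines from $x$ to $y$ thus correspond to the points of the transverse intersection $\partial D_x\cap W^s(y)$, and the signs in $m(x,y)$ are the intersection signs. In the same way $W^s(x)\cap\{f\le f(x)+\delta\}$ is a compact disc. So $W^s(x)$ is embedded near $x$, and hence everywhere, by means of the flow.

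\subsection{On the stable manifolds}

The limit set of a relatively compact half orbit is connected. Since $\Crit(f)$ is finite, Lemma \ref{V} gives
\begin{equation}\label{partition}
M=V\sqcup\bigsqcup_{x\in\Crit(f)}W^s(x).
\end{equation}
By transversality, $W^u(y)\cap W^s(z)$ has dimension $n_f(y)-n_f(z)$ if it is nonempty. Hence
\begin{equation}\label{index}
n_f(z)<n_f(y)\quad\text{whenever a nonconstant orbit runs from $y$ to $z$.}
\end{equation}

\begin{lem}\label{closure}
The closure $Z$ of $W^s(x)$ is contained in the union of $W^s(x)$ and the $W^s(y)$ with $n_f(y)>n_f(x)$.
\end{lem}

\begin{proof}
The set $Z$ is closed and invariant, and it misses the open set $V$. So each point of $Z$ flows to a critical point in $Z$. It suffices to find, for each critical point $y\ne x$ in $Z$, a critical point $z\in Z$ of smaller index. Indeed, repeating this step must end at $x$, and so $n_f(y)>n_f(x)$.

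Let $N$ be a small closed ball around $y$ containing no other critical point. Take $p_j\in W^s(x)\cap N$ with $p_j\to y$, and let $t_j\ge 0$ be the first time at which the orbit of $p_j$ reaches $\partial N$. Since $y$ is a rest point, $t_j\to\infty$. Along a subsequence, $\Phi^{t_j}p_j\to q\in Z\cap\partial N$. For every $s\ge0$ we have $\Phi^{-s}q=\lim_j\Phi^{t_j-s}p_j\in N$. The limit points of this backward orbit are critical points in $N$, so $q\in W^u(y)$. The forward orbit of $q$ tends to a critical point $z\in Z$, and $n_f(z)<n_f(y)$ by \eqref{index}.
\end{proof}

\subsection{Isomorphism of $H^*(C^\bullet(W^u),\patt')$ and $H^*_{dR}(M,U_c)$}

\begin{proof}[Proof of Theorem \ref{B}]
Put
\[S_k=\bigcup_{n_f(x)=k}W^s(x),\qquad V_{-1}=V,\qquad V_k=V_{k-1}\cup S_k.\]
By \eqref{partition}, $V_n=M$. By Lemma \ref{closure}, the set $M-V_k=\bigcup_{j>k}S_j$ is closed, and each $W^s(x)$ with $n_f(x)=k$ is closed in $V_k$. So $V_k$ is a manifold, and $S_k$ is a closed cooriented submanifold of it, of codimension $k$. The components $W^s(x)$ of $S_k$ are contractible. By (F2),
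\[H_j(V_k,V_{k-1})=0\quad(j\ne k),\qquad H_k(V_k,V_{k-1})\cong C_k(W^u),\]
where the coefficient of $W^u(x)$ is the intersection number with $W^s(x)$.

Let $n_f(x)=k$. By \eqref{partition} and \eqref{index}, $D_x-\{x\}\subset V_{k-1}$. So $D_x$ meets $S_k$ only at $x$, transversally and positively, and the class $[D_x]$ corresponds to the generator $W^u(x)$. For $k\ge1$ the connecting map sends it to $[\partial D_x]\in H_{k-1}(V_{k-1},V_{k-2})$. If $n_f(y)=k-1$, the transverse intersection $\partial D_x\cap W^s(y)$ is finite, since $\partial D_x\subset V_{k-1}$ is compact and $W^s(y)$ is closed in $V_{k-1}$. Its signed count is $m(x,y)$. Therefore the connecting map is $\patt$.

Now (F3) and Lemma \ref{V} give $\patt^2=0$ and
\[H_*(C_\bullet(W^u),\patt)\cong H_*(M,V)\cong H_*(M,U_c).\]
Taking duals finishes the proof.
\end{proof}

\section{The Lipschitz Estimate}\label{lip}

\subsection{Proof of Lemma \ref{field}}

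\begin{proof}
Fix $\ell\in(c_f,L)$ and $\epsilon\in(0,\epsilon_f)$. Outside a nonempty compact set $K'$ we have $|\nabla f|\ge\epsilon$ and $|\nabla^2f|\le\ell|\nabla f|^2$. Put
\[b=\epsilon^2+\ell^{-1}\max_{K'}|\nabla^2f|,\qquad\eta=(L-\ell)\epsilon^3.\]
Since $g$ is complete, the Lipschitz function $\max\{0,\,b+1-\frac\eta2\operatorname{dist}(\cdot,K')\}$ has compact support. Smoothing it gives $u\in C_c^\infty(M)$ with $u\ge0$, $|du|\le\eta$, and $u\ge b$ on $K'$. Set $K=\operatorname{supp}u$ and $h=|\nabla f|^2+u$. On all of $M$,
\[h\ge\epsilon^2,\qquad|\nabla^2f|\le\ell h,\qquad|X|\le h^{-1/2}\le1/\epsilon.\]
For a unit vector $v$, put $\xi=\nabla_v\nabla f$. Then
\[\nabla_vX=-\frac1h\Big(\xi-\frac{2\langle\xi,\nabla f\rangle}{h}\,\nabla f\Big)+\frac{du(v)}{h^2}\,\nabla f.\]
The expression in parentheses is the image of $\xi$ under a symmetric map with eigenvalues $1$ and $1-2|\nabla f|^2/h\in[-1,1]$. Hence
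\[|\nabla_vX|\le|\xi|/h+\eta\,h^{-3/2}\le\ell+\eta\,\epsilon^{-3}=L.\qedhere\]
\end{proof}

\subsection{An example}

Let $M$ be hyperbolic space of dimension $n\ge2$, let $r$ be the distance to a point, and take $f=\log\cosh r$. Then $|\nabla f|=\tanh r$, and the Hessian has eigenvalues $1$ and $\cosh^{-2}r$. So the triple is well tame with $c_f=1$, and $f$ is Morse with one critical point.

For $c>0$ the set $U_c$ is empty, and $H^0_{dR}(M,U_c)=\R$. The $d_{Tf}$-closed functions are the multiples of $\cosh^{-T}r$, which lies in $L^2$ only when $T>(n-1)/2$. Thus the factor $n/2$ in Corollary \ref{main} cannot be replaced by a number smaller than $(n-1)/2$.

\end{document}
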